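\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ha}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cof}{\mathrm{cof}\,}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\n}{\mathbf n}
\newcommand{\I}{\mathbf I}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[Finite elasticity with a sessile drop]{Linearization of finite elasticity with a sessile drop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider a liquid drop of free shape resting on a three-dimensional hyperelastic solid with surface tension, and we find the first correction to Young's energy for weak capillary forces. If the three surface tensions are of order $\eps$, the correction is a negative line energy of order $\eps^2|\log\eps|$, with an explicit constant. If the surface tension of the solid stays finite, we obtain the linear theory of soft wetting, together with the convergence of almost minimizers.
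\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Young's law for the contact angle of a drop balances the horizontal components of three surface tensions. The vertical component is carried by the solid, which is pulled up into a ridge along the contact line. In linear elasticity a line force produces an infinite displacement and an infinite energy. For this reason the classical theories of Lester \cite{Le}, Shanahan and de Gennes \cite{SdG,Sh} and White \cite{Wh} introduce a microscopic cutoff, and they predict effects which are logarithmic in the cutoff. More recent theories \cite{JXWD,Li,SD,LWB} remove the divergence by including the surface tension of the solid in the linear equations; see the review \cite{AS}. Both approaches postulate linear elasticity and a regular contact line. However, when the three tensions are comparable, the strains near the tip of the ridge are of order one, no matter how stiff the solid is. The nonlinear ridge has been studied by formal and numerical methods \cite{MRL,Pa}, and a recent discussion of the limit of a rigid support can be found in \cite{Bo}. To our knowledge, neither the logarithmic law nor the linear theory has been rigorously derived from finite elasticity.

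The variational justification of linear elasticity goes back to Dal Maso, Negri and Percivale \cite{DMNP}, and it rests on the rigidity estimate of \cite{FJM}. Kru\v z\'ik and Mainini \cite{KM} extended it to energies depending on the area of the deformed boundary. They expand the area element $|\cof\nabla y\,\n|$ where the gradient is small and discard the rest of the boundary, which is possible because a second gradient term controls the trace of $\nabla y$. A vanishing second gradient is used in \cite{CFLM} for a cavity filled with liquid. In these works the surface carrying the tension is a fixed material surface, and there is no contact line. Logarithmically divergent energies have been obtained from finite elasticity for singularities with a prescribed position, such as dislocations \cite{SZ} and the loaded tip of a wedge \cite{EPT}.

Here we apply the scheme of \cite{KM} to the wetting problem, where the singular load is produced by an unknown free boundary. The drop is an arbitrary bounded set of finite perimeter, the solid is a simple material, and the model has no cutoff. Theorem \ref{main1} establishes the logarithmic law with its sharp constant when the three tensions are comparable. Theorem \ref{main2} justifies the linear theory when the tension of the solid dominates. The rest of this section describes the model and the method. The results are stated in Section \ref{results} and proved in Sections \ref{proof1} and \ref{proof2}.

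\subsection*{Modeling of a drop on an elastic solid}
We write $x=(x',x_3)$, and we take $\HH:=\{x_3<0\}$ as the reference configuration. A deformation $y$ which is the identity far away brings the solid to $S=y(\HH)$. The drop is a set $E$ disjoint from $S$. We denote by $P$ the perimeter and by $\nu=(\nu',\nu_3)$ the outer normal to a reduced boundary. The area of the surface of the solid in excess of that of the plane is
\[
\X(S):=\int_{\partial^*S}(1-\nu_3)\,d\Ha^2=P(S;B_r)-\pi r^2\qquad(r\text{ large}).
\]
With $\W(y):=\int_\HH W(\nabla y)\,dx$, the total energy is
\[
\W(y)+\gamma_{LV}\,\Ha^2(\partial^*E\setminus\partial^*S)+(\gamma_{SL}-\gamma_{SV})\,\Ha^2(\partial^*E\cap\partial^*S)+\gamma_{SV}\,\X(S).
\]
We parametrize the liquid--vapor, solid--liquid and solid--vapor tensions by
\[
\gamma_{LV}=\eps,\qquad \gamma_{SV}-\gamma_{SL}=\eps\beta,\qquad \gamma_{SV}+\gamma_{SL}-\gamma_{LV}=2\gamma .
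\]
We assume that $|\beta|<1$ and $\gamma\ge0$, so that no phase tends to spread between the other two. Since $2\Ha^2(\partial^*E\cap\partial^*S)=P(E)+\X(S)-\X(S\cup E)$, the energy equals
\begin{equation}\label{Geps}
\begin{aligned}
\G_\eps(y,E)&:=\W(y)+\eps\,\C(S,E)+\gamma\,\X(S),\\
\C(S,E)&:=\frac{1-\beta}2P(E)+\frac{1+\beta}2\X(S\cup E).
\end{aligned}
\end{equation}
Young's angle $\theta$ is given by $\cos\theta=\beta$, and we let $a:=\sin\theta$. In a suitable unit of length, the optimal drop on the undeformed solid and its base are
\[
K:=\{x:\ |x+\beta e_3|<1,\ x_3>0\},\qquad D:=\{x'\in\R^2:\ |x'|<a\}.
\]
Young's energy is $\eps m_0$, where $m_0:=\C(\HH,K)=3|K|$.

\subsection*{Formal linearization and method of proof}
Let us move both $\HH$ and $K$ by a smooth map $y=\mathrm{id}+\eps u$ which preserves the volume of $K$. As in \cite{KM},
\begin{equation}\label{cof}
|\cof(\I+\eps\nabla u)\,\n|=1+\eps\,\mathrm{div}_\tau u+O(\eps^2|\nabla u|^2),
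\end{equation}
where $\mathrm{div}_\tau$ is the tangential divergence. An integration by parts shows that $\C$ decreases, to first order, by $\eps\LL(u_3)$, where
\[
\LL(\zeta):=a\int_{\partial D}\zeta\,d\Ha^1-2\int_D\zeta\,dx'=\int_Dx'\cdot\nabla\zeta\,dx'.
\]
This is the work of the line force and of the Laplace pressure. Let $\mathbb E(u)$ be the symmetric gradient and $Q$ the linearized energy density. We expect $\eps^{-2}(\G_\eps-\eps m_0)$ to approach
\begin{equation}\label{G*}
\G_*(u):=\int_\HH Q(\mathbb E(u))\,dx+\frac\gamma2\int_{\R^2}|\nabla' u_3(x',0)|^2\,dx'-\LL(u_3(\cdot,0)).
\end{equation}
This functional is unbounded from below if $\gamma=0$.

The difficulty lies in the lower bound, since neither the surface of the solid nor the drop is close to the above ansatz in a strong norm. In place of a second gradient, we use a truncation of $y$ to produce a smooth graph lying just above most of the solid, and we cut the drop along this graph. We then prove an isoperimetric inequality for drops on nearly flat graphs, with a sharp logarithmic term (Lemma \ref{key}). Its starting point is the mass transport proof of the isoperimetric inequality, in the form given by Figalli, Maggi and Pratelli \cite{FMP}. The new step is to show that the trace of the transport map on the wetted region behaves, down to a small scale, like a field with a single jump of height $a$ on a curve of length $2\pi a$. The passage from perimeter to a truncated $H^{1/2}$ norm is a standard computation, in the spirit of \cite{Da}.

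\section{Main results}\label{results}

The Borel function $W:\R^{3\times3}\to[0,+\infty]$ is assumed to satisfy, for some $c>0$,
\begin{equation}\label{W}
\begin{aligned}
&W(\mathbf R\mathbf F)=W(\mathbf F)\quad\text{for every }\mathbf R\in SO(3),\\
&W(\mathbf F)\ge c\,\mathrm{dist}^2(\mathbf F,SO(3)),\qquad 1+W(\mathbf F)\ge c\,|\det\mathbf F|,\\
&W(\I+\mathbf F)=Q(\mathrm{sym}\,\mathbf F)+o(|\mathbf F|^2)\quad\text{as }\mathbf F\to0,
\end{aligned}
\end{equation}
where $Q(\mathbf F)=\mu|\mathbf F|^2+\frac\lambda2(\tr\mathbf F)^2$. No convexity is required, and $W$ may blow up as $\det\mathbf F\to0^+$. The plane strain modulus is
\[
M:=\frac{4\mu(\lambda+\mu)}{\lambda+2\mu}.
\]

The deformable part of the solid is an open set $\Omega\subset\HH$ containing all the points of $\HH$ close enough to the circle $\partial D\times\{0\}$. Thus $\Omega$ may be a half-space, a layer or a dish. A pair $(y,E)$ is \emph{admissible} if the following conditions hold.
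\begin{itemize}
\item $y=\mathrm{id}+v$ is one-to-one a.e., and $v\in H^1(\HH;\R^3)$ vanishes outside a bounded subset of $\Omega$.
\item $S$ has locally finite perimeter and $S\triangle\HH$ is bounded.
\item $E$ is a bounded set of finite perimeter with $|E\cap S|=0$ and $|E|=|K|$.
\end{itemize}
Here $S$ is the image of the set where $y$ is approximately differentiable, on which the area formula holds; see \cite{MS}. All infima are taken over admissible pairs. Throughout, $(\eps_j)_{j\in\mathbb N}\subset(0,1)$ is a vanishing sequence and $\ell_j:=|\log\eps_j|$.

The first result concerns comparable surface tensions.

\begin{theorem}\label{main1}
Let $W$ satisfy \eqref{W} and let $|\beta|<1$. Let $\gamma=\gamma_\eps\ge0$ be such that $\gamma_\eps/\eps$ is bounded. Then, as $\eps\to0$,
\begin{equation}\label{law}
\inf\G_\eps=\eps m_0-c_*\,\eps^2|\log\eps|+o(\eps^2|\log\eps|),\qquad c_*:=\frac{2\sin^3\theta}{M}.
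\end{equation}
If $(y_j,E_j)$ are admissible and $\G_{\eps_j}(y_j,E_j)\le\inf\G_{\eps_j}+o(\eps_j^2\ell_j)$, then $|E_j\triangle K|\to0$ after suitable horizontal translations, and
\[
\lim_{j\to+\infty}\frac{\W(y_j)}{\eps_j^2\ell_j}=c_*.
\]
\end{theorem}

In physical units, if $R$ is the radius of curvature of Young's drop, \eqref{law} says that the contact line carries the energy per unit length
\[
-\frac{\gamma_{LV}^2\sin^2\theta}{\pi M}\,\log\frac{MR}{\gamma_{LV}}
\]
to leading order. Hence the role of the cutoff is played by the elastocapillary length $\gamma_{LV}/M$. The constant does not depend on $\Omega$, on $\gamma_\eps/\eps$, or on the response of the material at large strains.

When $\gamma>0$ is fixed, the expansion can be carried out to order $\eps^2$. We let
\[
\mathcal V:=\{u\in L^6(\HH;\R^3):\ \nabla u\in L^2(\HH),\ \nabla'u_3(\cdot,0)\in L^2(\R^2)\}.
\]
By Korn's inequality in the half-space, $\G_*$ is coercive and strictly convex on $\mathcal V$. We denote its minimizer by $u_*$.

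\begin{theorem}\label{main2}
Let $W$ satisfy \eqref{W}, let $|\beta|<1$, $\Omega=\HH$, and let $\gamma>0$ be fixed. Then
\[
\inf\G_\eps=\eps m_0+\eps^2\,\G_*(u_*)+o(\eps^2).
\]
If $(y_j,E_j)$ are admissible and $\G_{\eps_j}(y_j,E_j)\le\inf\G_{\eps_j}+o(\eps_j^2)$, then after suitable horizontal translations
\[
|E_j\triangle K|\to0,\qquad \frac{\nabla y_j-\I}{\eps_j}\rightharpoonup\nabla u_*\quad\text{weakly in }L^2(\HH;\R^{3\times3}).
\]
\end{theorem}

By \eqref{bous} below, the height $\zeta$ of the limiting surface, that is, the third component of $u_*(\cdot,0)$, solves
\[
-\gamma\Delta\zeta+\tfrac M2(-\Delta)^{1/2}\zeta=a\,\Ha^1\llcorner\partial D-2\chi_D .
\]
This is the half-space version of the linear model of \cite{JXWD,SD}. We stress that the two theorems describe the energy and the macroscopic shape. They do not determine the angles at the tip of the ridge for fixed $\eps$.

We shall use four known results. For functions on $\R^2$ we write $\delta_zg:=g(\cdot+z)-g$ and
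\[
[g]^2:=\|(-\Delta)^{1/4}g\|_2^2=\frac1{4\pi}\int_{\R^2}\frac{\|\delta_zg\|_2^2}{|z|^3}\,dz.
\]

\emph{Rigidity} \cite{FJM}. If $B$ is a half-ball and $y\in H^1(B;\R^3)$, there is $\mathbf R\in SO(3)$ with $\|\nabla y-\mathbf R\|_{2}\le C\|\mathrm{dist}(\nabla y,SO(3))\|_{2}$. The constant is independent of the radius. Applying this on large half-balls, we find for admissible deformations
\begin{equation}\label{rigidity}
\|\nabla v\|_{L^2(\HH)}^2\le C\,\W(y).
\end{equation}

\emph{Boussinesq's solution} \cite{Jo}. Among the displacements of $\HH$ with a given normal component on the boundary, the one with zero shear traction has the least energy, and its normal traction is $\frac M2(-\Delta)^{1/2}u_3$. Thus
\begin{equation}\label{bous}
\int_\HH Q(\mathbb E(u))\,dx\ge\frac M4\,[u_3(\cdot,0)]^2\qquad\text{for }u\in H^1(\HH;\R^3).
\end{equation}

\emph{Stability of Young's drop} \cite{PP}. For a bounded set $F\subset\{x_3>0\}$ of finite perimeter,
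\begin{equation}\label{iso}
P(F;\{x_3>0\})-\beta\,\Ha^2(\partial^*F\cap\{x_3=0\})\ge m_0\,(|F|/|K|)^{2/3}.
\end{equation}
If $|F_j|\to|K|$ and the left hand sides tend to $m_0$, then $|F_j\triangle K|\to0$ after horizontal translations.

\emph{Brenier's map} \cite{Br,Mc}, see also \cite{FMP}. Let $K':=K+\beta e_3=\{|z|<1,\ z_3>\beta\}$ and let $F$ be bounded with $|F|=|K|$. There is a convex function $\varphi:\R^3\to\R$ with $\nabla\varphi\in\overline{K'}$ a.e., whose gradient pushes $\chi_F\,dx$ forward to $\chi_{K'}\,dx$. The map $\nabla\varphi$ is unique a.e.\ in $F$. The absolutely continuous part of $D^2\varphi$ has determinant $1$ a.e.\ in $F$.

\section{Comparable surface tensions: proof of Theorem \ref{main1}}\label{proof1}

In the proofs we drop the index $j$, and $o(1)$ refers to $j\to+\infty$. The letter $C$ denotes constants independent of $j$. We fix a standard mollifier $\rho_t$ on $\R^2$, supported in the disk of radius $t$. Facts on sets of finite perimeter and their slices can be found in \cite{Ma}.

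For $h\in C_c^\infty(\R^2)$, a set $F\subset\R^3$ and $\tau\ne0$, we let
\[
U_h:=\{x_3>h(x')\},\qquad F_\tau:=\{x':\ (x',h(x')+\tau)\in F\}.
\]
If $F\subset U_h$ is bounded and has finite perimeter, we let $\Gamma:=\partial^*F\cap U_h$, we denote by $F_0$ the projection on $\R^2$ of $\partial^*F\cap\partial U_h$, and we set
\[
J_h(F):=\Ha^2(\Gamma)-\beta|F_0|.
\]
The divergence theorem for the field $e_3$ gives $|F_\tau|\le\Ha^2(\Gamma)$ for $\tau=0$ and for a.e.\ $\tau>0$. In particular $J_h(F)\ge(1-|\beta|)\Ha^2(\Gamma)$.

We begin with the isoperimetric inequality on nearly flat graphs.

\begin{lemma}\label{key}
Let $h_j\in C^\infty_c(\R^2)$ with $\|h_j\|_{C^1}\to0$. Let $F_j\subset U_{h_j}$ be bounded sets of finite perimeter with $|F_j|\to|K|$. Then $\liminf_j J_{h_j}(F_j)\ge m_0$.

If $J_{h_j}(F_j)\to m_0$, then $|F_j\triangle K|\to0$ after horizontal translations of $(F_j,h_j)$. For any such translations and any $t_j\to0^+$, the quantity $\Delta_j:=m_0(|F_j|/|K|)^{2/3}-J_{h_j}(F_j)$ satisfies
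\begin{align}
\Delta_j&\le\LL(h_j)+o(1)\|\nabla h_j\|_2+Ct_j,\label{key1}\\
\Delta_j&\le(1+o(1))\sqrt{2a^3|\log t_j|}\;[h_j]+|\log t_j|^{1/4}\|\nabla h_j\|_2^2+Ct_j.\label{key2}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: convergence to the cap.} The shear $\Psi(x):=(x',x_3+h(x'))$ preserves volume. The vector area element of the free boundary of $\tilde F:=\Psi^{-1}(F)$ is the image of $(\nu'+\nu_3\nabla h,\nu_3)\,d\Ha^2$ on $\Gamma$. Hence
\[
J_0(\tilde F)\le J_h(F)+\|\nabla h\|_\infty\Ha^2(\Gamma)\le(1+o(1))J_h(F),
\]
and \eqref{iso} gives the first claim. Assume now that $J_h(F)\to m_0$. Then $\Ha^2(\Gamma)\le C$, and $|\tilde F\triangle K|\to0$ after translations. Moreover $|F\triangle\tilde F|\le\|h\|_\infty P(\tilde F)\to0$. A dilation of $F$ and of the graph of $h$ by a factor tending to $1$ reduces \eqref{key1} and \eqref{key2} to the case $|F|=|K|$, which we assume from now on.

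\emph{Step 2: transport.} Let $\varphi$ be the Brenier potential of $F$, and let $T=(T',T_3)$ be a mollification of $\nabla\varphi$. Then $T$ is smooth, $|T|\le1$, $T_3\ge\beta$, and $\nabla T$ is symmetric and nonnegative. By dominated convergence, we can take the radius of mollification smaller than $1/j$ and so small that
\begin{equation}\label{det}
\int_F(1-\det\nabla T)^+\,dx\le t.
\end{equation}
The potentials are $1$-Lipschitz. Once normalized, they converge locally uniformly along subsequences, and their gradients converge a.e. The gradient of any limit pushes $K$ onto $K'$, so it equals $x+\beta e_3$ in $K$ by uniqueness. By convexity,
\begin{equation}\label{Tconv}
T(x)\to x+\beta e_3\quad\text{locally uniformly in }K.
\end{equation}
Functions on $\R^3$ which are integrated over $F_\tau$ are evaluated at $(x',h(x')+\tau)$. With this convention, let $G_\tau:=T'\chi_{F_\tau}$ and
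\[
\D:=\int_F(\dv T-3)^+\,dx+\int_\Gamma(1-T\cdot\nu)\,d\Ha^2+\int_{F_0}(T_3-\beta)\,dx'.
\]
The three integrands are nonnegative. The divergence theorem reads
\[
\int_F\dv T\,dx=\int_\Gamma T\cdot\nu\,d\Ha^2+\int_{F_0}(T'\cdot\nabla h-T_3)\,dx'.
\]
The arithmetic--geometric mean inequality gives $(3-\dv T)^+\le3(1-\det\nabla T)^+$. Using \eqref{det} and $m_0=3|F|$, we obtain
\begin{equation}\label{basic}
\Delta+\D\le\int_{\R^2}G_0\cdot\nabla h\,dx'+3t.
\end{equation}
In particular $\D\to0$.

\emph{Step 3: thin strips.} Let $Z_s:=\{0<x_3-h(x')<s\}$, $\Gamma_s:=\Gamma\cap Z_s$ and $V_s:=(G_s,\chi_{F_s})$. Since $|\nabla T|\le\dv T$ and $|F\cap Z_s|\le Cs$, integration along vertical lines gives, for a.e.\ $s>0$,
\[
\|V_s-V_0\|_1\le C\Big(\Ha^2(\Gamma_s)+\int_{F\cap Z_s}|\nabla T|\,dx\Big)\le C\big(\Ha^2(\Gamma_s)+s+\D\big).
\]
The divergence theorem for $T-\beta e_3$ in $F\cap Z_s$ gives
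\[
\int_{\Gamma_s}(1-\beta\nu_3)\,d\Ha^2+\int_{F_s}(T_3-\beta)\,dx'\le3|F\cap Z_s|+\D+\int_{\R^2}(G_s-G_0)\cdot\nabla h\,dx'.
\]
As $|\beta|<1$ and $\|\nabla h\|_\infty\to0$, the two estimates imply that, for a.e.\ $s>0$,
\begin{equation}\label{strip}
\Ha^2(\Gamma_s)+\int_{F_s}(T_3-\beta)\,dx'+\|V_s-V_0\|_1\le C(s+\D).
\end{equation}
By Step 1 and \eqref{Tconv}, the function $(x',s)\mapsto V_s(x')$ converges to $(x',1)\chi_K$ in $L^1(\{s>0\})$. We average the bound on $V_s-V_0$ over $s\in(0,r)$, and we let $j\to+\infty$ and then $r\to0$. This yields
\begin{equation}\label{V0}
V_0\to(x',1)\chi_D\quad\text{in }L^1(\R^2).
\end{equation}
Since $|G_0|\le1$, the convergence holds in $L^2$ too, and \eqref{key1} follows from \eqref{basic}.

\emph{Step 4: choice of a slice.} Choose $\kappa\to+\infty$ so slowly that $\kappa\le|\log t|^{1/8}$ and
\[
s:=\kappa(\D+t)\to0.
\]
For every $\eta>0$ there is $C_\eta$ such that all nonnegative symmetric matrices $\mathbf A$ satisfy
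\[
|\mathbf A-\I|\le\eta+C_\eta\big((\tr\mathbf A-3)^++(1-\det\mathbf A)^+\big).
\]
Indeed, the last bracket vanishes only at $\I$ and grows linearly. Also, $|T-\nu|^2\le2(1-T\cdot\nu)$ on $\Gamma$. By \eqref{det}, \eqref{strip} and the Cauchy--Schwarz inequality, we get $\Ha^2(\Gamma_s)\le Cs$ and
\begin{equation}\label{small}
\int_{F\cap Z_s}\big(|\nabla T-\I|+T_3-\beta\big)\,dx+\int_{\Gamma_s}|T-\nu|\,d\Ha^2=o(s).
\end{equation}
Moreover, \eqref{strip} and \eqref{V0} show that $V_\tau\to(x',1)\chi_D$ in $L^1$, uniformly for a.e.\ $\tau\in(0,s)$.

Fix $\eta\in(0,a)$. Let $g$ be a smooth positive function on $[-1,1]$ with $g(z)=(1-z^2)^{-1/2}$ whenever $\sqrt{1-z^2}\ge\eta$. Then $g(\beta)=1/a$, and $g(\nu_3)|\nu'|^2\ge|\nu'|-\eta$ for every unit vector $\nu$. Let $Y:=g(T_3)T'$. We apply the planar divergence theorem to $Y$ on $F_\tau$ and integrate over $\tau\in(0,s)$. By the coarea formula on $\partial^*\tilde F$,
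\[
\int_{\Gamma_s}Y\cdot(\nu'+\nu_3\nabla h)\,d\Ha^2=\int_{F\cap Z_s}(\mathrm{div}'\,Y+\partial_3Y\cdot\nabla h)\,dx.
\]
The left integrand is at least $|\nu'+\nu_3\nabla h|-\eta-C_\eta(|T-\nu|+|\nabla h|)$. The right integrand is at most $2/a+C_\eta(T_3-\beta+|\nabla T-\I|+|\nabla h|)$. Since $|F\cap Z_s|=(\pi a^2+o(1))s$, we infer from \eqref{small} that
\[
\int_0^sP(F_\tau)\,d\tau=\int_{\Gamma_s}|\nu'+\nu_3\nabla h|\,d\Ha^2\le(2\pi a+C\eta+o(1))\,s.
\]
Here $\eta$ is arbitrary. On the other hand, the planar isoperimetric inequality gives $P(F_\tau)\ge2\pi a-o(1)$, uniformly for a.e.\ $\tau\in(0,s)$. Using \eqref{small} again, we find $\tau\in(0,s)$ such that
\begin{equation}\label{slice}
\begin{gathered}
P(F_\tau)\to2\pi a,\qquad\int_{F_\tau}|\nabla T-\I|\,dx'\to0,\\
\|V_\tau-(x',1)\chi_D\|_1\to0,\qquad\|G_\tau-G_0\|_2^2\le Cs.
\end{gathered}
\end{equation}

\emph{Step 5: the logarithmic estimate.} Let $\psi$ be the nearest point projection of $\R^2$ onto $\overline D$, and let $\phi(x'):=T'(x',h(x')+\tau)-\psi(x')$. Then $|\psi|\le a$ and $|\phi|\le2$. By \eqref{slice}, $\int_{F_\tau}(|\phi|+|\nabla\phi|)\,dx'\to0$. If $\n$ is the outer normal to $F_\tau$, then $1-\psi\cdot\n/a\ge0$ and
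\[
\int_{\partial^*F_\tau}\Big(1-\frac{\psi\cdot\n}a\Big)d\Ha^1=P(F_\tau)-\frac1a\int_{F_\tau}\dv\psi\,dx'\to0.
\]
Consequently
\[
\int_{\partial^*F_\tau}|\phi|\,d\Ha^1\le o(1)+\frac1a\int_{F_\tau}\dv(|\phi|\psi)\,dx'\to0.
\]
Thus $G_\tau=\psi\chi_{F_\tau}+\phi\chi_{F_\tau}$, where the last term is bounded and its total variation tends to zero. It follows that, for every $z\in\R^2$,
\[
\|\delta_zG_\tau\|_2\le a\Big(\int_{\partial^*F_\tau}|z\cdot\n|\,d\Ha^1\Big)^{1/2}+C|z|+o(1)|z|^{1/2}.
\]
The mean value of $|z\cdot\n|$ on the circle $|z|=r$ is $2r/\pi$. Therefore
\[
\frac1{4\pi}\int_{t<|z|<1}\frac{\|\delta_zG_\tau\|_2^2}{|z|^3}\,dz\le\Big(\frac{a^2P(F_\tau)}{\pi}+o(1)\Big)|\log t|=(2a^3+o(1))|\log t|.
\]
The bound $\|\delta_zG_\tau\|_2^2\le C|z|$ also gives
\[
\|G_\tau-G_\tau*\rho_t\|_2^2\le Ct,\qquad\|\nabla(G_\tau*\rho_t)\|_2^2\le C/t.
\]
Hence the regions $|z|<t$ and $|z|>1$ give a bounded contribution to $[G_\tau*\rho_t]^2$, and $[G_\tau*\rho_t]^2\le(2a^3+o(1))|\log t|$. By Plancherel's theorem and \eqref{slice},
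\[
\begin{aligned}
\int_{\R^2}G_0\cdot\nabla h\,dx'&\le[G_\tau*\rho_t]\,[h]+C\sqrt s\,\|\nabla h\|_2\\
&\le(1+o(1))\sqrt{2a^3|\log t|}\,[h]+\D+t+C\kappa\|\nabla h\|_2^2.
\end{aligned}
\]
Inserting this in \eqref{basic}, we obtain \eqref{key2}.
\end{proof}

The next lemma transfers these estimates to a drop on a rough solid.

\begin{lemma}\label{cut}
Let $(y_j,E_j)$ be admissible pairs with $\C(S_j,E_j)\le m_0+o(1)$, and let $h_j$, $t_j$ be as in Lemma \ref{key}. Let $s_j\to0^+$, where each $s_j$ avoids a suitable null set, and let $U_j:=\{x_3>h_j(x')+s_j\}$. Suppose that
\[
b_j:=|(S_j)_{s_j}|+|S_j\cap U_j|+|E_j\setminus U_j|\to0.
\]
Then, after horizontal translations, $|E_j\triangle K|\to0$, and \eqref{key1} and \eqref{key2} hold with $m_0-\C(S_j,E_j)-Cb_j$ in place of $\Delta_j$.
\end{lemma}

\begin{proof}
For a.e.\ $s$, the graph $\partial U$ meets $\partial^*E$ and $\partial^*S$ in $\Ha^2$-null sets, and the traces of $E$ and $S$ on it are given by their slices. Let $F^1:=E\cap U$ and $F^2:=(E\cup S)\cap U$, which are bounded sets. Let $p_i:=P(F^i;U)$, $w_1:=|E_s|$ and $w_2:=|E_s|+|S_s|$. The divergence theorem for $e_3$, in $E\setminus U$ and in $F^2$, gives
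\[
P(E)\ge p_1+w_1,\qquad\X(S\cup E)\ge\int_{\partial^*F^2\cap U}(1-\nu_3)\,d\Ha^2=p_2-w_2.
\]
By \eqref{Geps},
\[
\C(S,E)\ge\frac{1-\beta}2(p_1-\beta w_1)+\frac{1+\beta}2(p_2-\beta w_2)-\frac{1-\beta^2}2|S_s|.
\]
Now $p_i-\beta w_i=J_h(F^i-se_3)$, and $\big||F^i|-|K|\big|\le b$. By the first claim of Lemma \ref{key}, both $p_1-\beta w_1$ and $p_2-\beta w_2$ must tend to $m_0$. So the rest of that lemma applies to both sets. The same translations can be used, because $|F^i\triangle E|\le b$. We conclude by taking the convex combination of the resulting estimates.
\end{proof}

We now turn to the solid. The truncation below is the usual one, based on the maximal function; see \cite{EG,FJM}.

\begin{lemma}\label{trunc}
Let $y_j=\mathrm{id}+v_j$ be admissible deformations with $\W_j:=\W(y_j)\le C\eps_j$. There are compactly supported maps $\tilde v_j:\R^3\to\R^3$ and $\tilde h_j:\R^2\to\R$, tending to $0$ in $W^{1,\infty}$, such that
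\begin{equation}\label{graph}
\tilde h_j\big(x'+\tilde v_j'(x',0)\big)=(\tilde v_j)_3(x',0)
\end{equation}
and such that, with $\tilde S_j:=\{x_3<\tilde h_j(x')\}$,
\begin{gather}
\|\nabla\tilde v_j\|_2^2\le C\W_j,\qquad|\{v_j\ne\tilde v_j\}|+|S_j\triangle\tilde S_j|\le C\ell_j^{1/4}\W_j,\label{tr1}\\
\int_\HH Q(\mathbb E(\tilde v_j))\,dx\le(1+o(1))\W_j,\qquad\frac M4[\tilde h_j]^2\le(1+o(1))\W_j.\label{tr2}
\end{gather}
\end{lemma}

\begin{proof}
Extend $v$ to $\R^3$ by even reflection, and let $A_\delta$ be the set where the maximal function of $|\nabla v|$ exceeds $\delta$. By the maximal inequality and \eqref{rigidity}, $\int_0^\infty\delta|A_\delta|\,d\delta\le C\W$. Hence there is $\delta\in[\ell^{-1/8},\ell^{-1/16}]$ with
\[
\delta^2|A_\delta|\le C\W/\log\ell.
\]
The set $A:=A_\delta$ is bounded, and $v$ agrees a.e.\ outside $A$ with a $C\delta$-Lipschitz map $\tilde v$. Thus $\tilde v$ has compact support and $\|\nabla\tilde v\|_2^2\le C\W$. Since $\tilde v\to0$ in $L^6$, it tends to $0$ in $W^{1,\infty}$. On $\HH\setminus A$ we have $|\nabla v|\le\delta$ a.e., so the expansion in \eqref{W} gives
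\[
\int_\HH Q(\mathbb E(\tilde v))\,dx\le\W+o(1)\|\nabla v\|_2^2+C\delta^2|A|\le(1+o(1))\W.
\]

The maps $\tilde y:=\mathrm{id}+\tilde v$ and $x'\mapsto x'+\tilde v'(x',0)$ are bi-Lipschitz homeomorphisms of $\R^3$ and $\R^2$, with constants $1+O(\delta)$. Therefore \eqref{graph} defines $\tilde h$, which tends to $0$ in $W^{1,\infty}$, and $\tilde S=\tilde y(\HH)$. A change of variables in the double integral defining $[\,\cdot\,]$ gives $[\tilde h]^2\le(1+C\delta)[\tilde v_3(\cdot,0)]^2$, and \eqref{tr2} follows from \eqref{bous}. Finally, by the area formula and \eqref{W},
\[
|S\triangle\tilde S|\le\int_{A\cap\HH}\big(|\det\nabla y|+|\det\nabla\tilde y|\big)\,dx\le C(|A|+\W)\le C\ell^{1/4}\W.\qedhere
\]
\end{proof}

\begin{lemma}[\textbf{Lower bound}]\label{lower}
Let $\gamma=\gamma_j\ge0$ be arbitrary, and let $(y_j,E_j)$ be admissible pairs with $\G_{\eps_j}(y_j,E_j)\le\eps_jm_0+o(\eps_j)$. Let $\omega_j\ge0$ be defined by $\W(y_j)=\omega_j^2\eps_j^2\ell_j$. Then $|E_j\triangle K|\to0$ after horizontal translations, and
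\[
\frac{\G_{\eps_j}(y_j,E_j)-\eps_jm_0}{\eps_j^2\ell_j}\ge(\omega_j-\sqrt{c_*})^2-c_*+\frac{\gamma_j\X(S_j)}{\eps_j^2\ell_j}-o(1)(1+\omega_j^2).
\]
\end{lemma}

\begin{proof}
The three terms of $\G_\eps$ are nonnegative. So $\W\le C\eps$, $\C\le m_0+o(1)$ and $P(E)\le C$. Let $\tilde h$ be given by Lemma \ref{trunc}, and set
\[
t:=\eps\,\ell^{1/2},\qquad h:=\tilde h*\rho_t.
\]
Then $\|h\|_{C^1}\to0$, and $|h-\tilde h|\le t$ for large $j$. Moreover
\[
[h]^2\le[\tilde h]^2\le(1+o(1))\frac{4\W}M,\qquad\|\nabla h\|_2^2\le\frac Ct[\tilde h]^2\le\frac{C\W}t.
\]
The set $\{x_3>h+t\}$ does not meet $\tilde S$. Hence we can choose $s\in(t,2t)$, outside any given null set, with $|S_s|\le|S\setminus\tilde S|/t$. For this choice, $|S\cap U|\le|S\setminus\tilde S|$. Up to a null set, $E\setminus U$ is contained in the union of $\tilde S\setminus S$ and of the strip $\{h-t\le x_3\le h+2t\}$. Almost every slice of $E$ has area at most $P(E)$, so \eqref{tr1} yields
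\[
b\le Ct+C\ell^{1/4}\W/t\to0.
\]
We apply Lemma \ref{cut} with the estimate \eqref{key2}. Since $|\log t|/\ell\to1$ and $c_*=2a^3/M$, we get
\[
\eps(m_0-\C)\le(2+o(1))\,\eps\sqrt{c_*\ell\,\W}+C\ell^{-1/4}\W+C\eps^2\ell^{1/2}.
\]
The claim follows after dividing by $\eps^2\ell$.
\end{proof}

The competitors for both theorems are provided by the following lemma.

\begin{lemma}[\textbf{Upper bound}]\label{upper}
Let $u\in C_c^\infty(\R^3;\R^3)$ vanish on $\HH\setminus\Omega$, and let $\eps\|\nabla u\|_\infty$ be small enough. There is $E$ such that $(\mathrm{id}+\eps u,E)$ is admissible and
\begin{align*}
\X(S)&=\big(1+O(\eps\|\nabla u\|_\infty)\big)\frac{\eps^2}2\int_{\R^2}|\nabla'u_3(x',0)|^2\,dx',\\
\C(S,E)&\le m_0-\eps\LL(u_3(\cdot,0))+C\eps^2\mathcal N(u),
\end{align*}
where $\mathcal N(u):=\int_{\partial K\cup\partial\HH}|\nabla u|^2\,d\Ha^2+\int_K|\nabla u|^2\,dx$ and $C$ depends only on $\beta$.
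\end{lemma}

\begin{proof}
Fix $\phi\in C_c^\infty(\{x_3>0\};\R^3)$ with $\int_K\dv\phi\,dx=1$. Let $w:=\eps u+q\phi$ and $y:=\mathrm{id}+w$. For small $q$, the map $y$ is a diffeomorphism of $\R^3$, and the derivative of $|y(K)|$ with respect to $q$ is close to $1$. So there is $q$ with $|q|\le C\eps\|\nabla u\|_{L^2(K)}$ for which $E:=y(K)$ has volume $|K|$. Expanding the determinant, we get
\begin{equation}\label{vol}
\Big|\int_{\partial K}w\cdot\n\,d\Ha^2\Big|\le C\eps^2\mathcal N(u).
\end{equation}
Let $\mathbf c:=\cof\nabla y\,e_3$ on $\partial\HH$. Then $\X(S)=\int_{\R^2}(|\mathbf c|-\mathbf c_3)\,dx'$. We have $|\mathbf c|-\mathbf c_3=|\mathbf c'|^2/(|\mathbf c|+\mathbf c_3)$ and $|\mathbf c'|=(1+O(\eps|\nabla u|))\,\eps|\nabla'u_3|$, which proves the first claim.

Let $\Sigma:=\partial K\cap\{x_3>0\}$. By \eqref{cof},
\[
\begin{aligned}
\C(S,E)&=\Ha^2(y(\Sigma))-\beta\,\Ha^2(y(D\times\{0\}))+\tfrac{1+\beta}2\X(S)\\
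&\le m_0+\int_\Sigma\mathrm{div}_\tau w\,d\Ha^2-\beta\int_D\mathrm{div}'w'\,dx'+C\eps^2\mathcal N(u).
\end{aligned}
\]
The cap $\Sigma$ has mean curvature $2$ and outer conormal $\beta e_r-ae_3$, where $e_r:=(x',0)/|x'|$. After integration by parts the horizontal boundary terms cancel, and the two integrals add up to
\[
2\int_\Sigma w\cdot\n\,d\Ha^2-a\int_{\partial D}w_3\,d\Ha^1=2\int_{\partial K}w\cdot\n\,d\Ha^2-\eps\LL(u_3(\cdot,0)).
\]
We conclude by \eqref{vol}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
We use Flamant's solution \cite{Jo}, that is, the plane strain displacement of the half-plane $\{\xi_2<0\}$ under a unit normal pull at the origin. It has the form
\[
\frac2{\pi M}\log\frac1{|\xi|}\,e_2+U_0\Big(\frac\xi{|\xi|}\Big),
\]
with $U_0$ smooth on the closed half-circle. Its in-plane stress is radial and equals $2|\xi_2|/(\pi|\xi|^2)$. The energy density is the square of this quantity divided by $2M$. Hence the energy of the half-annulus $r_1<|\xi|<r_2$ is $(\pi M)^{-1}\log(r_2/r_1)$.

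Extend $U_0$ smoothly to the whole circle. Let $\xi:=(|x'|-a,x_3)$, and read planar vectors in the frame $(e_r,e_3)$. Let $\sigma:[0,+\infty)\to[0,1]$ be smooth, with $\sigma=1$ on $[0,1]$ and $\sigma=0$ on $[2,+\infty)$. With $t:=\eps\ell^{1/2}$ and $\sigma_t:=\sigma(|\xi|/t)$, we set
\[
u:=a\,\sigma\Big(\frac{|\xi|}{r_0}\Big)\Big(\frac2{\pi M}\log\frac1{\sigma_tt+(1-\sigma_t)|\xi|}\,e_3+(1-\sigma_t)\,U_0\Big(\frac\xi{|\xi|}\Big)\Big).
\]
Here $r_0<a/2$ is fixed and so small that $u=0$ on $\HH\setminus\Omega$. We have
\[
|u|\le C(1+|\log|\xi||),\qquad|u\cdot e_r|\le C,\qquad|\nabla u|\le\frac C{\max\{|\xi|,t\}}.
\]
Thus $\eps\|\nabla u\|_\infty\to0$, $\|\nabla u\|_2^2\le C\ell$ and $\mathcal N(u)\le C/t$. In cylindrical coordinates, the hoop strain $u\cdot e_r/|x'|$, the difference between the weights $|x'|$ and $a$, and the cutoff regions all give bounded contributions to the linearized energy. Therefore
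\[
\int_\HH Q(\mathbb E(u))\,dx=2\pi a\,\frac{a^2}{\pi M}|\log t|+O(1)=c_*|\log t|+O(1).
\]
On $\partial D$ we have $u_3=\frac{2a}{\pi M}|\log t|$, so that $\LL(u_3(\cdot,0))=2c_*|\log t|+O(1)$. By \eqref{W}, Lemma \ref{upper} and $\gamma_\eps\le C\eps$,
\[
\inf\G_\eps\le\eps m_0+(c_*-2c_*+o(1))\,\eps^2\ell+C\eps^3/t=\eps m_0-(c_*+o(1))\,\eps^2\ell.
\]

Now let $(y_j,E_j)$ be almost minimizers as in the statement. Lemma \ref{lower} applies to them, and it gives the convergence of $E_j$. Together with the upper bound, it shows that $(\omega_j-\sqrt{c_*})^2\le o(1)(1+\omega_j^2)$. Hence $\omega_j^2\to c_*$, and the lower bound in \eqref{law} follows. The sequence $(\eps_j)$ is arbitrary, so the proof is complete.
\end{proof}

\section{Finite surface tension of the solid: proof of Theorem \ref{main2}}\label{proof2}

In this section $\Omega=\HH$ and $\gamma>0$ is fixed. The cut of Lemma \ref{lower} is too coarse at order $\eps^2$. We replace it by a finer one, based on the bound on the area of $\partial^*S$.

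\begin{lemma}[\textbf{Compactness and $\Gamma$-liminf}]\label{liminf}
Let $(y_j,E_j)$ be admissible pairs with $\G_{\eps_j}(y_j,E_j)\le\eps_jm_0+C\eps_j^2$. After horizontal translations, $|E_j\triangle K|\to0$ and $\nabla v_j/\eps_j$ is bounded in $L^2$. Every subsequence has a further subsequence along which $\nabla v_j/\eps_j\rightharpoonup\nabla u$ for some $u\in\mathcal V$, and
\[
\liminf_{j\to+\infty}\frac{\G_{\eps_j}(y_j,E_j)-\eps_jm_0}{\eps_j^2}\ge\G_*(u).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a smooth graph.} Write $\X:=\X(S)$. Lemma \ref{lower} gives $\W+\X\le C\eps^2\ell$. Let $\tilde v$, $\tilde h$, $\tilde S$ be as in Lemma \ref{trunc}, and let
\[
f(x'):=\int_\R(\chi_S-\chi_\HH)(x',x_3)\,dx_3.
\]
Then $f$ has compact support and
\begin{equation}\label{fh}
\|f-\tilde h\|_1\le|S\triangle\tilde S|\le C\eps^2\ell^{5/4}.
\end{equation}
For $\phi\in C_c^1(\R^2;\R^2)$ with $|\phi|<1$ we have $\phi\cdot\nu'+\sqrt{1-|\phi|^2}\,\nu_3\le1$. By the divergence theorem,
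\[
\int_{\R^2}f\,\dv\phi\,dx'=\int_{\partial^*S}\phi\cdot\nu'\,d\Ha^2\le\X+\int_{\R^2}\big(1-\sqrt{1-|\phi|^2}\big)\,dx'.
\]
By duality, this means that $f\in BV(\R^2)$ and $\int\Phi(Df)\le\X$, where $\Phi(p):=\sqrt{1+|p|^2}-1$. Let $r:=\eps^{7/8}$ and $h:=f*\rho_r$. Jensen's inequality gives
\[
\int_{\R^2}\Phi(\nabla h)\,dx'\le\X,\qquad\sup\Phi(\nabla h)\le\frac{C\X}{r^2}\to0,\qquad\int_{\R^2}\Phi\Big(\frac{f-h}r\Big)dx'\le\X.
\]
By \eqref{fh}, $\|h\|_\infty\le\|\tilde h\|_\infty+C\eps^2\ell^{5/4}/r^2\to0$. Hence $\|h\|_{C^1}\to0$, and
\begin{equation}\label{dirichlet}
\tfrac12\|\nabla h\|_2^2\le(1+o(1))\,\X.
\end{equation}

\emph{Step 2: the cut.} Let $s_0:=\eps^{9/8}$. Let $N$ be the set of those $x'$ for which either $|f(x')-h(x')|>s_0$, or the vertical section of $S$ over $x'$ is not equivalent to a half-line. Almost every line of the second kind contains a point of $\partial^*S$ where $\nu_3<0$. Thus
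\[
|N|\le\frac{\X}{\Phi(s_0/r)}+\int_{\partial^*S\cap\{\nu_3<0\}}|\nu_3|\,d\Ha^2\le C\eps^{3/2}\ell.
\]
Over $x'\notin N$, the section of $S$ is $(-\infty,f(x'))$. Take a generic $s\in(s_0,2s_0)$ and let $U:=\{x_3>h+s\}$. Up to null sets, we have the following inclusions.
\begin{itemize}
\item $S_s\subset N$.
\item Over $\R^2\setminus N$, the set $S\cap U$ is empty and $E\setminus U\subset\{h-s_0\le x_3\le h+2s_0\}$.
\item Over $N$, both $S\cap U$ and $E\setminus U$ lie in $(S\triangle\tilde S)\cup(N\times(-1,1))$.
\end{itemize}
Therefore
\[
b\le C\big(|N|+|S\triangle\tilde S|+s_0P(E)\big)=o(\eps).
\]
We apply Lemma \ref{cut} with $t=\eps^2$ and the estimate \eqref{key1}. After a horizontal translation of the whole configuration, $|E\triangle K|\to0$ and, by \eqref{dirichlet},
\begin{equation}\label{final}
\G_\eps(y,E)-\eps m_0\ge\W+\Big(\frac\gamma2-o(1)\Big)\|\nabla h\|_2^2-\eps\LL(h)-o(\eps)\|\nabla h\|_2-o(\eps^2).
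\end{equation}

\emph{Step 3: passage to the limit.} Since $|\LL(h)|\le C\|\nabla h\|_2$, estimate \eqref{final} implies that $\W+\|\nabla h\|_2^2\le C\eps^2$. By \eqref{rigidity} and \eqref{tr1}, the maps $v/\eps$ and $\tilde v/\eps$ are bounded in $L^6(\HH)$, their gradients are bounded in $L^2(\HH)$, and they agree outside a set of vanishing measure. Along a subsequence they have a common weak limit $u$, and the traces of $\tilde v/\eps$ converge weakly in $L^4(\R^2)$ to the trace of $u$.

The change of variables in \eqref{graph} differs from the identity by a map tending to $0$ in $W^{1,\infty}$. Hence $\tilde h/\eps\rightharpoonup u_3(\cdot,0)$ in $L^4(\R^2)$. By \eqref{fh}, $h/\eps$ has the same limit in the sense of distributions. It follows that $u\in\mathcal V$ and that $\nabla h/\eps\rightharpoonup\nabla'u_3(\cdot,0)$ in $L^2(\R^2)$. We divide \eqref{final} by $\eps^2$ and use the first inequality in \eqref{tr2}. The claim follows from the weak lower semicontinuity of the two quadratic terms and the weak continuity of $\LL$.
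\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
For a fixed $u\in C_c^\infty(\R^3;\R^3)$, Lemma \ref{upper} and \eqref{W} give
\[
\inf\G_\eps\le\eps m_0+\eps^2\G_*(u)+o(\eps^2).
\]
The restrictions of such fields are dense in $\mathcal V$. Indeed, cutting off at a large radius converges in $\mathcal V$, because $u\in L^6(\HH)$ and its trace is in $L^4(\R^2)$. We may then mollify in $x'$, and finally reflect evenly and mollify in $x_3$. As $\G_*$ is continuous on $\mathcal V$, we obtain
\[
\limsup_{\eps\to0}\frac{\inf\G_\eps-\eps m_0}{\eps^2}\le\G_*(u_*).
\]
Hence Lemma \ref{liminf} applies to any sequence of almost minimizers, and each of its limit points $u$ satisfies $\G_*(u)\le\G_*(u_*)$. By uniqueness, $u=u_*$. This proves both the expansion of the infimum and the convergence of the whole sequence.
\end{proof}

\end{document}
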